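\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Sharp bounds on the coherence length of amorphous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurchan and Levine proposed to detect amorphous order by counting how often patches recur in a single configuration. The meaning of their coherence length $\ell_o$ has so far been examined through heuristic arguments and particular models. Here we establish it for every ergodic equilibrium state of a finite-range lattice model or repulsive particle system, hard spheres included. Except at one threshold of the overlap, the logarithm of the repetition distance is either proportional to the volume of the patch or at most proportional to its surface. The length is infinite at some overlap exactly when the state has frozen density modulations. It lies between the point-to-set length $\xi$ and $\xi^d$, both exponents being optimal, and it bounds the relaxation time from below even for nonlocal dynamics. The surface law is attained at positive temperature in every dimension $d\ge2$, so an ideal glass need not have power-law repetition or recursive symmetry.
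\end{abstract}
\maketitle

Someone handed one very large photograph of a dense liquid would hardly expect to learn from it how slowly the liquid relaxes, or how far the influence of a frozen wall reaches into it. We show in this paper that counting repeated patches in the photograph gives bounds on both. Kurchan and Levine~\cite{KL} introduced this count, and defined $\ell_o$ as the size beyond which patches become exponentially rare in their volume. They argued that $\ell_o$ diverges in an ideal glass, favored a power law for the repetition distance there, and conjectured an underlying inflation rule. We prove the first statement and its converse, make both quantitative, and show that the other two fail in general. After stating the results we proceed in two steps, treating first the states with $\ell_o=\infty$ and then the liquid.

The proposal was developed in Ref.~\cite{KL2} and has been put to numerical use~\cite{num}. The closest analytical work is that of Cammarota and Biroli~\cite{CB}. In Random First Order theory and in the square plaquette model they found a patch entropy $s_c\ell^d+A\ell^{d-1}$, and hence a crossover length $A/s_c$. This scales as the point-to-set length~\cite{BB} in the first case and roughly as its square in the second, and they suggested that it is never the smaller of the two. On the rigorous side, Montanari and Semerjian~\cite{MS} related the point-to-set length to the relaxation time of local dynamics. H\"oller and Read~\cite{Read} bounded by a surface term the information that a window carries about the pure state. The existence of exponents for approximate pattern matching is familiar in information theory~\cite{match}. To our knowledge, the general dichotomy, the two-sided comparison of lengths and the saturation of the surface law given below are new.

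We consider two classes of systems in dimension $d\ge2$. The first consists of lattice models with a bounded, translation-invariant interaction of finite range, at inverse temperature $\beta<\infty$. The second consists of particles at fugacity $z<\infty$ with a non-negative pair potential of finite range, hard cores and polydispersity being allowed. For particles we cut space into unit cells. In both cases $X_x$ denotes the state of the site or cell $x\in\Z^d$.

Let $r\ge1$ be an integer such that sites further apart than $r$, in the maximum norm, do not interact. Let $\Lambda^+$ be the set of sites within distance $r$ of $\Lambda$, and let $\gamma_\Lambda(\cdot|\eta)$ be the equilibrium distribution in $\Lambda$ with boundary condition $\eta$. There is a constant $\kappa$ such that
\begin{equation}
\gamma_{\Lambda^+}(A|\eta)\le e^{\kappa\ell^{d-1}}\gamma_{\Lambda^+}(A|\eta')
\label{dec}
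\end{equation}
for every cube $\Lambda$ of side $\ell$, every event $A$ in $\Lambda$ and all $\eta,\eta'$. On the lattice, changing $\eta$ changes the energy by a surface term, so $\kappa=O(\beta)$. For particles, integrating out the corridor $\Lambda^+\setminus\Lambda$ multiplies the weight of each configuration in $\Lambda$ by a factor between $1$ and $e^{z|\Lambda^+\setminus\Lambda|}$, so $\kappa=O(z)$.

The sample $X$ is drawn from a Gibbs state $\mu$, with averages $\E$, which is invariant and ergodic under lattice translations. It need not be pure: a crystal or an ideal glass is represented by a mixture of pure states with shifted density profiles. We observe a field $s_x=f(X_x)$ taking finitely many values, with $\E s_x=0$ and $|s_x|\le1$. An example is the occupation of a cell minus its mean. Put $v=\E s_0^2$. Statements about $X$ are meant to hold almost surely.

The usual thought experiment~\cite{BB} freezes $X$ outside the cube $x+[-n,n]^d$ and lets the inside equilibrate. Let $m^{(n)}_x$ be the resulting mean of $s_x$. The overlap with the original configuration at the center is
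\[
q_n=\E\big[s_0m^{(n)}_0\big]=\E\big[(m^{(n)}_0)^2\big],
\]
and the point-to-set length is $\xi(u)=\min\{n\ge1:q_n\le u\}$, possibly infinite. By martingale convergence $m^{(n)}_x$ tends to $m_x$, the conditional mean of $s_x$ given the events at infinity. This is the density profile of the pure state containing $X$. Thus $q_n$ decreases to the Edwards--Anderson parameter $q_{EA}=\E m_0^2$, which is positive exactly when there are frozen modulations. We also write $q_B$ for the total intensity of the Bragg peaks, that is, the mass of the atoms of the spectral measure of $s$.

Because of thermal noise, patches must be compared with a tolerance~\cite{KL}. Let $\Lambda_\ell=\{1,\dots,\ell\}^d$ and
\begin{align}
Q_\ell(X,Y)&=\ell^{-d}\sum_{x\in\Lambda_\ell}s_x(X)s_x(Y),\nonumber\\
S_\ell(q)&=-\ln\mu\{Y:Q_\ell(X,Y)\ge q\}.
\end{align}
By the ergodic theorem, $e^{-S_\ell(q)}$ is the density of places in the sample $X$ itself at which its patch in $\Lambda_\ell$ recurs with overlap at least $q$. It is therefore a geometric quantity, and the mean repetition distance is ${\cal D}=e^{S_\ell/d}$. For $0<q<v$ we define
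\begin{equation}
R(q)=\lim_{\ell\to\infty}\frac{S_\ell(q)}{\ell^{d}},\qquad \ell_o(q)=\frac1{R(q)}.
\end{equation}
The function $R$ is a quenched Franz--Parisi potential~\cite{FP}. The length $\ell_o$ is the size at which $R\ell^d$ overtakes a surface term $\ell^{d-1}$, so it is the crossover length of Ref.~\cite{CB} with $A=1$.

\medskip
\noindent{\bf Result 1:} {\em On $(0,v)$ the limit $R$ exists and is non-random, continuous and convex. There is a threshold $q_c$, with
\begin{equation}
q_B\le q_{EA}\le q_c\le\sqrt{q_{EA}},
\label{chain}
\end{equation}
such that, for $0<q<v$,
\begin{equation}
\begin{array}{ll}
S_\ell(q)\le\kappa\ell^{d-1}+O(1)&\quad\text{if } q<q_c,\\[2pt]
R(q)>0&\quad\text{if } q>q_c.
\end{array}
\label{gap}
\end{equation}
Moreover $S_\ell(q)$ stays bounded if $q<q_B$ and diverges if $q>q_B$. If there are finitely many states per site and $\mu$ is the only translation-invariant Gibbs state, then $q_c=q_{EA}$.}
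\medskip

Hence $\ell_o(q)=\infty$ for some $q>0$ if and only if $q_{EA}>0$. Order that scattering does not detect occupies the window $q_B<q<q_c$. Growth intermediate between surface and volume is impossible for $q\ne q_c$. Every smaller positive exponent does occur:

\medskip
\noindent{\bf Result 2:} {\em For each $d\ge2$ there is a translation-invariant, finite-range Hamiltonian with finitely many states per site and the following property. For every sufficiently large $\beta$ and every $\alpha\in(0,d-1]$, it has an ergodic Gibbs state and an observable $s$ for which
\begin{equation}
c\,\ell^\alpha\le S_\ell(q)\le C\ell^\alpha
\label{alpha}
\end{equation}
for $\frac14\le q\le\frac34$ and all large $\ell$, with constants $c,C>0$.}
\medskip

For the last statement, consider any stationary Markov jump dynamics that commutes with translations and is reversible with respect to $\mu$. Suppose that a move changes at most $b$ of the $s_x$, and that the moves changing a given $s_x$ have total rate at most one. No locality is assumed. The relaxation time is $\tau(u)=\inf\{t\ge1:{\cal C}(t)\le u\}$, where ${\cal C}(t)=\E[s_0(0)s_0(t)]$.

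\medskip
\noindent{\bf Result 3:} {\em Let $0<\epsilon<q<v$ and $u=(q-\epsilon)^2$. Then
\begin{align}
\xi(q+\epsilon)&\le\kappa\,\ell_o(q)+4dr/\epsilon,\label{low}\\
\ell_o(q)&\le2\epsilon^{-2}\,[2\xi(u)+r+1]^d,\label{up}\\
\ell_o(q)&\le16b^2\epsilon^{-2}\,\tau(u).\label{time}
\end{align}
There are nearest-neighbor models with $\xi\to\infty$ that attain (\ref{low}) up to a factor $\ln\xi$, and others that attain (\ref{up}) up to a constant.}
\medskip

The proofs use three elementary tools. First, a random variable $Z\le1$ satisfies
\begin{equation}
\Pr(Z\ge a)\ge\E Z-a\qquad(a\ge0).
\label{rev}
\end{equation}
Second, suppose that $N_\ell$ events are given for each $\ell$. Those of probability less than $1/(\ell^2N_\ell)$ have a union of probability at most $\ell^{-2}$. By the Borel--Cantelli lemma, for large $\ell$ each of the given events $A$ that contains $X$ has
\begin{equation}
\mu(A)\ge1/(\ell^2N_\ell).
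\label{cover}
\end{equation}

Third, we use {\em $L$-grids}, periodic arrays of cubes of side $L$ separated by corridors of width $r$. The {\em blocks} $B_i$ are the cubes of the grid that lie in $\Lambda_\ell$. There are at most $(\ell/L)^d$ of them, and for large $\ell$ they miss less than a fraction $\delta_L=dr/L$ of $\Lambda_\ell$. The part $W$ of $Q_\ell$ contributed by the blocks thus obeys $|Q_\ell-W|\le\delta_L$. Given the configuration outside them, the blocks are independent. A grid has $(L+r)^d$ positions. If $\phi_B$ is a bounded, translation-covariant function of $X$, the average of $\ell^{-d}\sum_i\phi_{B_i}$ over these positions tends to $\E\phi_B/(L+r)^d$, by the ergodic theorem. By choosing the position we can make the sum at least, or at most, this value, up to $o(1)$.

We begin Result 1 with the existence of $R$. Let $R^-$ and $R^+$ be the lower and upper limits of $S_\ell/\ell^d$. For $q<v$ a large patch matches itself, so (\ref{cover}), applied to the individual patterns of $s$, shows that $R^+(q)<\infty$.

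Fix an $L$-grid. Applying (\ref{dec}) to one block after another, we see that the joint law of the blocks of $Y$ is within a factor $e^{\pm\kappa\ell^d/L}$ of the product of their marginals. Under the product law, $\ell^dW$ is a sum of independent bounded variables. These are of finitely many types, labeled by the pattern of $s(X)$ in the block, and the types have limiting frequencies. The G\"artner--Ellis theorem~\cite{DZ} gives $W$ a convex rate function $I_L$. The function $J_L(a)=\inf_{w\ge a}I_L(w)$ is convex and non-decreasing, and
\begin{align*}
R^-(q)&\ge J_L(q-\delta_L)-\kappa/L,\\
R^+(q)&\le J_L(q+2\delta_L)+\kappa/L.
\end{align*}
Letting $L\to\infty$, we obtain
\[
R^+(q)\le(1-t)R^-(a)+tR^-(a')
\]
whenever $0\le t\le1$ and $q<(1-t)a+ta'$. Taking $a=q<a'<v$ and $t\to0$ gives $R^+=R^-$. The same inequality with $a<q<a'$ and $q-a\to0$ gives continuity, and then convexity. Translating both $X$ and $Y$ changes $Q_\ell$ by $O(1/\ell)$. So $R$ is a translation-invariant function of $X$, and is constant by ergodicity.

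To locate the threshold, we ask how well a boundary condition can imitate a given patch. Let
\[
M_\Lambda(X)=\sup_\eta\sum_{x\in\Lambda}s_x(X)\,\gamma_\Lambda(s_x|\eta).
\]
Averaging over $\eta$ with $\mu$ shows that $M_\Lambda\ge0$, and clearly $M_\Lambda\le|\Lambda|$. For disjoint sets $M_{\Lambda\cup\Lambda'}\le M_\Lambda+M_{\Lambda'}$, because the equilibrium distribution in the union is a mixture of equilibrium distributions in either part. By the subadditive ergodic theorem~\cite{AK}, $M_{\Lambda_\ell}/\ell^d$ converges, almost surely and in mean, to a constant. We call it $q_c$.

Suppose that $0<q<q'<q_c$. Let $\Lambda$ be the cube with $\Lambda^+=\Lambda_\ell$, and let $Q'$ be the part of $Q_\ell$ contributed by $\Lambda$, so that $Q_\ell-Q'=O(1/\ell)$. For a nearly optimal $\eta$, the mean of $Q'$ under $\gamma_{\Lambda_\ell}(\cdot|\eta)$ is $q_c+o(1)$. By (\ref{rev}) and (\ref{dec}),
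\[
\mu\{Q'\ge q'\}\ge e^{-\kappa\ell^{d-1}}\,[q_c-q'-o(1)].
\]
This proves the first line of (\ref{gap}), without using $q<v$.

Suppose instead that $q>q_c$. Choose $L$ and $\epsilon>0$ with $\E M_{\Lambda_L}/L^d+\delta_L+2\epsilon<q$. For large $\ell$, place the grid so that $\ell^{-d}\sum_iM_{B_i}\le\E M_{\Lambda_L}/L^d+\epsilon$. Whatever $Y$ is outside the blocks, this number bounds the conditional mean of $W$. A match therefore requires $W$ to exceed its conditional mean by $\epsilon$. The blocks are conditionally independent, and each contributes at most $(L/\ell)^d$ in absolute value. Hoeffding's inequality~\cite{H} bounds the probability by $\exp(-\epsilon^2\ell^d/2L^d)$, which proves the second line of (\ref{gap}).

We now compare $q_c$ with $q_{EA}$. The pure state containing $X$ is a mixture of the $\gamma_\Lambda(\cdot|\eta)$, so $M_\Lambda\ge\sum_{x\in\Lambda}s_xm_x$. Taking means gives $q_c\ge q_{EA}$.

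For the opposite direction we exchange the roles of the two patches: we hold the copy fixed and let the original fluctuate. Let $g_x(X)$ be a bounded translation-covariant field, and suppose that for all fixed coefficients $a_x\in[-1,1]$,
\begin{equation}
\mu\Big\{\sum_{x\in\Lambda_\ell}a_x(s_x-g_x)\ge\epsilon\ell^d\Big\}\le e^{-K\ell^d}.
\label{conc}
\end{equation}
Define
\[
\pi_\ell(X)=\mu\Big\{Y:\sum_{x\in\Lambda_\ell}s_x(Y)(s_x-g_x)(X)\ge\epsilon\ell^d\Big\}.
\]
Integrating over $X$ first gives $\E\pi_\ell\le e^{-K\ell^d}$. By Markov's inequality and Borel--Cantelli, $\pi_\ell\le\ell^2e^{-K\ell^d}$ for large $\ell$. The remaining part of the overlap is at most $\ell^{-d}\sum|g_x|$, which tends to $\E|g_0|$. Hence
\begin{equation}
R^-(q)\ge K\quad\text{for } q>(\E g_0^2)^{1/2}+\epsilon.
\label{swap}
\end{equation}

Take $g=m^{(n)}$, put $w=2n+r+1$, and divide the sites into $w^d$ classes modulo $w$. The cavities centered on one class do not interact. Given their exterior, the terms $a_x(s_x-g_x)$ of that class are independent and centered, each in an interval of length at most two. Hoeffding's lemma within each class and H\"older's inequality across the classes~\cite{H} give
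\[
\E\,e^{\lambda\sum a_x(s_x-g_x)}\le e^{\lambda^2w^d\ell^d/2}.
\]
So (\ref{conc}) holds with $K=\epsilon^2/2w^d$, and
\begin{equation}
R^-(q)\ge\frac{(q-\sqrt{q_n})^2}{2(2n+r+1)^d}\quad\text{for } q>\sqrt{q_n}.
\label{cav}
\end{equation}
Comparing with the surface bound and letting $n\to\infty$ gives $q_c\le\sqrt{q_{EA}}$.

The square root allows for the possibility that the best imitation of a patch is found in a different, coexisting phase. Suppose that there are finitely many states per site and no other invariant Gibbs state. Then the mean of $L^{-d}\sum_{x\in\Lambda_L}(m^{(n)}_x)^2$ under $\gamma_{\Lambda_L}(\cdot|\eta)$ tends to $q_n$ uniformly in $\eta$, since any limit of the spatially averaged distributions is an invariant Gibbs state. Define $M^g$ like $M$, with $g_x=m^{(n)}_x(X)$ in place of $s_x(X)$. Away from the boundary, $\gamma_{\Lambda_L}(s_x|\eta)=\gamma_{\Lambda_L}(m^{(n)}_x|\eta)$. The Cauchy--Schwarz inequality then gives $\E M^g_{\Lambda_L}\le L^d[q_n+o(1)]$. By the grid argument used for $q>q_c$, the event $\sum g_x(X)s_x(Y)\ge(q_n+\epsilon)\ell^d$ is exponentially rare in the volume. Since $\pi_\ell$ is exponentially small too, $q_c\le q_n+2\epsilon$. As $n$ and $\epsilon$ are arbitrary, $q_c=q_{EA}$.

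It remains to account for the Bragg peaks, whose connection with overlap distributions is known from examples~\cite{EHM,KL2}. Let $\sum_kc_ke_k$ be the projection of $s_0$ on the eigenfunctions of the translations, with $|e_k|=1$. Then $q_B=\sum|c_k|^2$. Each $c_ke_k$ is a Fourier average of $s$ over infinite volume, and so is determined by the events at infinity. This gives $q_B\le q_{EA}$.

The invariant functions of a pair of independent samples are spanned by the products $e_k(X)\overline{e_k(Y)}$. The ergodic theorem therefore gives
\[
Q_\ell(X,Y)\to q_B-\tfrac12\sum_k|c_k|^2\,|e_k(X)-e_k(Y)|^2
\]
for almost every pair. If $q>q_B$, the probability of a match tends to zero. If $q<q_B$, its lower limit is positive, because the square-summable sequence $(c_ke_k(X))_k$ almost surely lies in the support of its own distribution. This completes Result 1.

\medskip
We turn to Result 2. A surface law is easy to obtain at zero temperature, for instance from the ground states of the square plaquette model, but that order is destroyed at any $T>0$~\cite{CB}. Stacking ordered planes at random survives heating, but yields only $\ell^{d-2}$. To reach $\ell^{d-1}$ we use the information-storage theorem of G\'acs~\cite{Gacs}, in the following weak form.

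{\em There are a finite set ${\cal A}$, a one-dimensional cellular automaton with rule $\Phi:{\cal A}^3\to{\cal A}$, a function $F:{\cal A}\to\{\pm1\}$ and $\epsilon_0>0$ with this property. For every $\rho\in\{\pm1\}^{\Z}$ there is an initial configuration such that, if the updates fail independently with probability at most $\epsilon_0$, the history $\zeta$ obeys $\Pr[F(\zeta_{y,t})\ne\rho_y]\le1/3$ for all $y\in\Z$ and $t\ge0$.}

We regard time as a direction of space, a standard device~\cite{PCA} recently used to construct quasicrystals in four dimensions~\cite{MT}. Assign unit energy to each site at which
\[
\zeta_{y,t}\ne\Phi(\zeta_{y-1,t-1},\zeta_{y,t-1},\zeta_{y+1,t-1}).
\]
The Boltzmann factor of a site, summed over $\zeta_{y,t}$, is the constant $1+(|{\cal A}|-1)e^{-\beta}$. After normalization it is the transition probability of a noisy automaton, whose failure probability is below $\epsilon_0$ for large $\beta$. The histories of this automaton thus have the Gibbs conditional distributions in every finite region with $t\ge1$.

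In $d$ dimensions write $x=(y,t)$ with $y\in\Z^{d-1}$. On each line of $\Z^{d-1}$ parallel to the first axis, run a fixed odd number of independent copies of the automaton, all storing the same sequence. Let $\sigma_x$ be the majority of their values of $F$. With enough copies, $\sigma_x$ is wrong with probability at most $0.01$. The sum of the energies of all the copies is our Hamiltonian.

The exponent $\alpha$ is set by what we store. Put $\theta=\alpha/(d-1)$, and call a binary position $j\ge0$ {\em active} if $\lfloor\theta(j+1)\rfloor>\lfloor\theta j\rfloor$. Exactly $\lfloor\theta n\rfloor$ of the first $n$ positions are active. Let $U$ be a vector of $d-1$ independent uniform $2$-adic integers, that is, infinite strings of fair binary digits. The {\em address} of $x=(y,t)$ is the list of active digits of the coordinates of $y+U$. Give independent fair signs to distinct addresses, and let $\rho_x$ be the sign of the address of $x$. This field is stationary and does not depend on $t$.

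Let $2^{n-1}<\ell\le2^n$. Along each $y$-direction of $\Lambda_\ell$, the lowest $n$ digits never repeat, and the string of higher digits takes at most two values. Thus
\begin{equation}
\begin{array}{l}
\Lambda_\ell\text{ contains at most }C\ell^\alpha\text{ addresses,}\\
\text{each on at most }C\ell^{d-\alpha}\text{ sites.}
\end{array}
\label{addr}
\end{equation}
The partition of $\Lambda_\ell$ into addresses is fixed by $U$ modulo $2^n$ and by one more bit per coordinate, which says whether the two higher strings have the same active digits. So $\rho$ has at most $(4\ell)^{d-1}2^{C\ell^\alpha}$ patterns in $\Lambda_\ell$. The field is also ergodic. Indeed, given $U$, the spatial average of a local function of $\rho$ has variance $O(\ell^{-\alpha})$ by (\ref{addr}), and its conditional mean tends to a constant because the shifts $U\mapsto U+y$ are ergodic.

Now draw $\rho$, store its values in the box $\{1,\dots,N\}^{d-1}$, and run the automata, filling $t<0$ arbitrarily. Average the joint law of $(X,\rho)$ over translations in $\Lambda_N$, and take a limit point as $N\to\infty$. The limit is translation invariant and has three properties: $X$ is Gibbs distributed, $\rho$ has the prescribed law, and $\Pr(\sigma_0\ne\rho_0)\le0.01$. Almost every ergodic component retains the first property~\cite{Georgii}, and also the second, since $\rho$ is ergodic. Choose one that retains the third as well, and let $\mu$ be its marginal for $X$.

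Put $s_x=(\sigma_x-\E\sigma_0)/(1+|\E\sigma_0|)$. Since $|\E\sigma_0|\le0.02$, we have $\E|s_0-\rho_0|\le0.06$. Hence $v\ge0.88$, and for large $\ell$
\begin{equation}
\ell^{-d}\sum_{x\in\Lambda_\ell}|s_x-\rho_x|\le0.07.
\label{close}
\end{equation}
Two patches that satisfy (\ref{close}) with the same pattern of $\rho$ have overlap at least $0.86$. Applying (\ref{cover}) with one event for each pattern of $\rho$ gives the upper bound in (\ref{alpha}).

Conversely, by (\ref{close}), a match at $q\ge1/4$ requires $\sum\rho_xs_x(Y)\ge0.18\,\ell^d$. For fixed $Y$ and $U$ the left side is a sum of independent signs, with weights whose squares add up to at most $C\ell^{2d-\alpha}$. By Hoeffding's inequality the event has probability at most $e^{-c\ell^\alpha}$. Exchanging the averages as we did for $\pi_\ell$ gives $e^{-S_\ell}\le\ell^2e^{-c\ell^\alpha}$ for large $\ell$. This proves Result 2~\cite{ising}.

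Averaging out the thermal noise does not restore a power law in these states. Since $R(3/4)=0$, Result 1 gives $q_{EA}\ge9/16$. Suppose that the patches of the profile $m$ can be partitioned into $N_\ell$ classes, within each of which they agree to $1/20$ at every site. The class containing $X$ is an event at infinity. The mean overlap of $X$ with a sample conditioned on this event is therefore at least $\ell^{-d}\sum s_xm_x-1/20$, whose limit exceeds $1/2$. By (\ref{rev}) and (\ref{cover}), $S_\ell(1/2)\le\ln N_\ell+O(\ln\ell)$, so $\ln N_\ell\ge c'\ell^\alpha$. This excludes an inflation rule of the kind envisaged in Ref.~\cite{KL}, for which the number of patches grows as a power of $\ell$.

\medskip
We come now to the liquid, and to Result 3. Inequality (\ref{up}) is (\ref{cav}) with $n=\xi(u)$.

Inequality (\ref{low}) is a rigorous form of the balance of surface against volume in Ref.~\cite{BB}. Take an $L$-grid, and draw the blocks of $Y$ independently, using for $B_i$ the distribution $\gamma_{B_i^+}(\cdot|X)$. Call this law $\nu$. Applying (\ref{dec}) block by block, every event in the blocks has $\mu$-probability at least $e^{-\kappa\ell^d/L}$ times its $\nu$-probability. Under $\nu$, a block contributes to $\ell^dW$ the mean
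\[
\phi_B=\sum_{x\in B}s_x(X)\,\gamma_{B^+}(s_x|X).
\]
For $x\in B$, the cavity of radius $L+r$ around $x$ contains $B^+$. Freezing more sites can only increase the mean square of a conditional expectation, so $\E\phi_B\ge L^dq_{L+r}$. For large $\ell$ we can thus place the grid so that the $\nu$-mean of $W$ is at least $q_{L+r}-\delta_L$. If this exceeds $q+\delta_L$, then by (\ref{rev}) the event $W\ge q+\delta_L$ has $\nu$-probability bounded away from zero. Hence
\[
R(q)\le\kappa/L\quad\text{if }q<q_{L+r}-2dr/L.
\]
The condition holds for every integer $L$ with $2dr/\epsilon\le L\le\xi(q+\epsilon)-r-1$. So $\xi(q+\epsilon)-r-1$ is either less than $2dr/\epsilon$ or at most $\kappa\ell_o(q)$, which gives (\ref{low}).

For (\ref{time}) we use (\ref{swap}) again. This time $g_x$ is the mean of $s_x$ at time $t\ge1$, starting from $X$. Reversibility makes ${\cal C}$ non-increasing and gives $\E g_0^2={\cal C}(2t)\le{\cal C}(t)$. To verify (\ref{conc}) we combine a forward and a backward martingale, following Lyons and Zheng~\cite{LZ}. Let $G=\sum_{x\in\Lambda_\ell}a_xs_x$, and let $h_\lambda$ be the sum over all possible moves of the rate times $e^{\lambda\Delta G}-1$. The exponential martingale of a jump process gives
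\[
\E\exp\Big[\lambda(G_t-G_0)-\int_0^th_{\lambda}\,dt'\Big]=1.
\]
Replacing $\lambda$ by $-\lambda$ and reversing time gives the same identity with $h_{-\lambda}$ in place of $h_\lambda$. The moves that change $G$ have total rate at most $\ell^d$, and $|\Delta G|\le2b$. So for $2b|\lambda|\le1$,
\[
\tfrac12(h_\lambda+h_{-\lambda})\le\ell^d(\cosh2b\lambda-1)\le4b^2\lambda^2\ell^d.
\]
The Cauchy--Schwarz inequality, applied to the two identities, yields $\E e^{\lambda(G_t-G_0)}\le e^{4b^2\lambda^2t\ell^d}$ for either sign of $\lambda$. By Jensen's inequality the same bound holds for $\E e^{\lambda\sum a_x(s_x-g_x)}$. The choice $\lambda=\epsilon/(8b^2t)$ gives (\ref{conc}) with $K=\epsilon^2/(16b^2t)$. Thus $R(q)\ge(q-\sqrt{{\cal C}(t)})^2/(16b^2t)$ whenever $q>\sqrt{{\cal C}(t)}$, and letting $t$ decrease to $\tau(u)$ proves (\ref{time}).

Two examples show that coherence can be lost at either end of the range allowed by (\ref{low}) and (\ref{up}). In both, $q$ and $\epsilon$ are fixed, with $q+\epsilon<1$.

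{\bf Example 1:} Take independent ferromagnetic Ising chains along one axis, with $s_x$ the spin. Then $q_n=2a^2/(1+a^2)$ with $a=(\tanh\beta)^{n+1}$, so $\xi$ is of order $e^{2\beta}$ at every fixed threshold in $(0,1)$. The cavity mean $m_x^{(n)}$ depends only on the chain through $x$. The proof of (\ref{cav}) therefore needs only $w$ classes instead of $w^d$, and gives $\ell_o=O(\xi)$. Since $\kappa=O(\beta)=O(\ln\xi)$, inequality (\ref{low}) is attained up to a logarithm.

{\bf Example 2:} Give each site a spin $\sigma_x=\pm1$ and a label $p_x\in(\Z/L\Z)^d$. The bond from $x$ to $x+\hat\imath$, where $\hat\imath$ is the $i$th unit vector, costs unit energy unless two conditions hold. First, $p_{x+\hat\imath}=p_x+\hat\imath$. Second, either the two spins agree or the $i$th component of $p_x$ is zero. The ground states are arrays of cubes of side $L$, each with a uniform spin.

Take an ergodic Gibbs state at each $\beta$, and center and normalize $\sigma$ as before. By the variational principle~\cite{Georgii}, the densities of entropy and energy obey $h-\beta e\ge L^{-d}\ln2$. Entropy density is upper semicontinuous, so any limit as $\beta\to\infty$ has zero energy and entropy density at least $L^{-d}\ln2$. The only such invariant state is a uniformly placed array with independent fair spins. It follows that $h\le L^{-d}$ for large $\beta$. A large patch matches itself, so Fatou's lemma gives $R(q)\le h$.

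With finitely many states per site, $q_n=\sum_\omega\E[s_0{\bf 1}_\omega]^2/\mu(\omega)$, where $\omega$ runs over the configurations of the shell around the cavity. This is continuous in $\mu$, and for $n=L$ it vanishes in the limiting state. For large $\beta$ we thus have $\xi(u)\le L$ and $\ell_o(q)\ge L^d$. The constants in (\ref{up}) depend neither on $\beta$ nor on $L$, so that bound forces $\xi(u)$ to be of order $L$ and is attained up to a constant. This completes Result 3.

\medskip
These bounds bear on several current questions. Up to constants and a change of threshold, the complexity length $R^{-1/d}$ of Ref.~\cite{KL2} and the crossover length $1/R$ of Ref.~\cite{CB} always bracket the point-to-set length. The two behaviors found in Ref.~\cite{CB} are the extreme ones. Inequalities (\ref{low}) and (\ref{time}) together give a bound on $\tau$ linear in $\xi$, as in Ref.~\cite{MS}, but without locality, and (\ref{time}) alone can be as strong as $\tau\gtrsim\xi^d$. Moves that leave $s$ unchanged, such as exchanges of particle diameters when $s$ records cell occupation, may be arbitrarily fast. The acceleration achieved by swap algorithms~\cite{swapref} is therefore limited by a number that can be read from a snapshot.

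The divergence at an ideal glass transition also follows. Consider a lattice model with finitely many states per site, whose ergodic states converge locally to an ergodic state $\mu_K$ as $T$ decreases to $T_K>0$. Each $q_n$ is continuous in the state and $\kappa$ stays bounded. By (\ref{low}), $\ell_o(q)\to\infty$ for every $q$ below the Edwards--Anderson parameter of $\mu_K$. If that parameter vanishes, (\ref{up}) shows that $\ell_o(q)$ stays bounded for each $q>0$.

Our results concern equilibrium, and they do not decide whether any realistic liquid has such a transition. Also, the Hamiltonian of Result 2 supports many kinds of order at the same temperature. We conjecture, but have not proved, that some finite-range interaction forces the full surface law in every one of its ergodic states at low temperature.

\begin{thebibliography}{99}
\bibitem{ising} Results 1 and 3 do not use G\'acs's theorem. Nor is it needed for $\alpha\le d-2$. In that case build $\rho$ on $\Z^{d-2}$, and attach to each of its sites an independent two-dimensional Ising layer in the low-temperature state of sign $\rho_y$. The rest of the proof is unchanged.
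\end{thebibliography}

\end{document}
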